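\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}{Assumption}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rbar}{\overline{\mathbb{R}}}
\newcommand{\Mzr}[1]{\lceil #1\rceil_{\mathrm{Mzr}}}
\newcommand{\LDS}{\mathcal{LDS}}
\newcommand{\slope}{\mathrm{slope}[0,1]}
\newcommand{\Var}{\operatorname{Var}}

\title{Diagonal Stability and the Optimal Contraction Rate\\ of Continuous-Time Neural Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Davydov, Proskurnikov and Bullo proved that Hopfield and firing-rate networks are contracting when a certain Metzler matrix is Hurwitz. It has been conjectured that the weaker condition of Lyapunov diagonal stability suffices. This is known to fail for constant metrics and has been open for state-dependent ones.

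For smooth sigmoid activations and constant inputs, we give a necessary and sufficient condition for contractivity and determine the optimal rate: it is the decay rate of the worst frozen Jacobian. Diagonal stability implies our condition for arbitrary dissipation rates. The estimate is global, is uniform in the input, and extends to inputs of small average variation. We then classify all piecewise smooth monotone activations with asymptotes. Diagonal stability implies contractivity if and only if the activation is continuously differentiable and is either bounded or has the same asymptote at both ends. Thus the implication holds for $\tanh$ and fails for ReLU and softplus.
\end{abstract}

\section{Introduction}

\textbf{Motivation.}
Recurrent networks that model neural circuits or compute fixed points should forget their initial conditions at a predictable speed. Global exponential stability provides this only in a weak form. It bounds the distance of each trajectory from the equilibrium, but two nearby trajectories may separate by an arbitrarily large factor on the way there. Contractivity rules this out and leads to robustness and entrainment guarantees. For Hopfield and firing-rate networks, Lyapunov diagonal stability (LDS) of the synaptic interactions gives stability, whereas the available contractivity tests ask for more. This paper determines when more is needed.

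\textbf{Literature review.}
Forti and Tesi~\cite{FT} proved that LDS implies global stability of Hopfield networks. Retnaraj, Betteti, Bullo and Cort\'es~\cite{RBBC} recently proved global exponential stability of firing-rate networks under LDS, for arbitrary dissipation rates.

Our starting point is the work of Davydov, Proskurnikov and Bullo~\cite{DPB}. They obtain contractivity in weighted $\ell_1$ and $\ell_\infty$ norms from Hurwitzness of a Metzler majorant, a condition strictly stronger than LDS. Sharp Euclidean rates for symmetric weights are given in~\cite{CGDRB}. The Euclidean matrix inequalities of Gokhale, Proskurnikov, Kawano and Bullo~\cite{GPKB} allow asymmetric weights and are again strictly stronger than LDS. All these results use a fixed norm.

Kozachkov, Ennis and Slotine~\cite{KES} state as open the conjecture that LDS implies contractivity, and attribute it to Revay, Wang and Manchester~\cite{RWM}. Diagonally stable networks also appear among the open problems in~\cite{DB}. It is shown in~\cite[Theorem~7]{KES} that a constant metric need not exist. The closest positive result is~\cite[Theorem~6]{KES}, which assumes, in addition to LDS, that the slopes of the activations change slowly along trajectories. Converse theorems~\cite{Giesl} provide contraction metrics in the basin of an exponentially stable equilibrium, but without bounds that are uniform in the state and the input. It is also known that stability need not imply incremental stability or entrainment under forcing~\cite{KS,DS}.

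\textbf{Contributions.}
First, for smooth sigmoid networks with constant inputs, we characterize contractivity in metrics that may depend on the state, and we compute the optimal rate (Theorem~\ref{thm:main}). No criterion can certify more of these networks, or a larger rate.

Second, we show that LDS implies contractivity of both models for such activations (Theorem~\ref{thm:lds}). This weakens the matrix condition of~\cite{DPB}. It also strictly improves the rate for frustrated sign patterns (Corollary~\ref{cor:strict}).

Third, we determine how far the result extends. It survives inputs of small average variation but not arbitrary inputs (Theorem~\ref{thm:input} and Example~\ref{ex:input}). Among piecewise smooth monotone activations with asymptotes, we find exactly those for which it holds (Theorem~\ref{thm:class}). In particular, the conjecture is false for ReLU even with constant input.

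\textbf{Notation.}
We write $\|\cdot\|$ for the Euclidean norm, $[\eta]$ for the diagonal matrix with diagonal $\eta$, and $\alpha(A)$ for the spectral abscissa. The Metzler majorant $\Mzr{A}$ has diagonal entries $A_{ii}$ and off-diagonal entries $|A_{ij}|$. For $\eta\in\R^n_{>0}$, let
\[
\mu_\eta(A)=\min\{b\in\R \mid [\eta]A+A^\top[\eta]\preceq 2b[\eta]\}.
\]
Then $A\in\LDS$ means that $\mu_\eta(A)<0$ for some $\eta$. We write $\phi\in\slope$ if $\phi$ is nondecreasing and $1$-Lipschitz. The total variation on $[0,t]$ is $\Var_{[0,t]}$. Finally, $\Rbar=[-\infty,\infty]$ and $S=\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$.

\section{Preview of main contractivity results}\label{sec:preview}

We study the Hopfield and firing-rate networks
\begin{align}
\dot x&=-Cx+A\Phi(x)+u, \label{eq:H}\\
\dot x&=-Cx+\Phi(Ax+u). \label{eq:FR}
\end{align}
Here $C$ is positive diagonal, $A\in\R^{n\times n}$, and $\Phi(y)=(\phi_1(y_1),\dots,\phi_n(y_n))$. The \emph{pre-activation} is $y=x$ in~\eqref{eq:H} and $y=Ax+u$ in~\eqref{eq:FR}. We write $\Phi'(y)$ for the vector of slopes. The input $u$ is constant unless stated otherwise.

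\begin{definition}\label{def:contr}
A network is \emph{contracting with rate $c>0$} if there is $M\ge1$ such that
\begin{equation}\label{eq:contr}
\|x(t)-\tilde x(t)\|\le Me^{-ct}\|x(0)-\tilde x(0)\|,\qquad t\ge0,
\end{equation}
for every constant input $u$ and all trajectories $x,\tilde x$ with that input.
\end{definition}

Contraction in any fixed norm implies~\eqref{eq:contr}. For continuously differentiable activations, and up to an arbitrarily small loss of rate, Definition~\ref{def:contr} is equivalent to contraction without overshoot in Riemannian metrics uniformly equivalent to the Euclidean one (Lemma~\ref{lem:metric}).

In this section we use the following simplifying assumption, which covers $\tanh$.

\begin{assumption}\label{ass:simple}
$C=I_n$. Each $\phi_i$ is bounded, nondecreasing and continuously differentiable, with $\sup\phi_i'=1$ and $\phi_i'(s)\to0$ as $|s|\to\infty$.
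\end{assumption}

For irreducible $\Mzr{A}$ with $\alpha(\Mzr{A})<1$, \cite[Proposition~1]{DPB} gives contraction with rate $1-\max\{0,\alpha(\Mzr{A})\}$. Our counterpart is the following.

\begin{proposition}\label{prop:preview}
Let Assumption~\ref{ass:simple} hold and let $-I_n+A\in\LDS$. Put
\[
c^\star=1-\max_{d\in[0,1]^n}\alpha(A[d]).
\]
Then $c^\star>0$. Both networks are contracting with every rate $c\in(0,c^\star)$ and with no rate $c>c^\star$. Moreover,
\begin{equation}\label{eq:chain}
c^\star\ \ge\ 1-\max\{0,\inf_\eta\mu_\eta(A)\}\ \ge\ 1-\max\{0,\alpha(\Mzr{A})\}.
\end{equation}
\end{proposition}

\textbf{Comparison with fixed norms.}
Consider the excitatory--inhibitory pair $A=\kappa S$, $\kappa>0$, with activation $\tanh$. The condition of~\cite{DPB} requires $\kappa<1$ and gives the rate $1-\kappa$. For $\kappa=4$, no fixed norm works at all (Example~\ref{ex:input}). Proposition~\ref{prop:preview} gives every rate below $1$, for every $\kappa$.

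\textbf{Role of the activation.}
The results of~\cite{DPB} hold for all slope-restricted activations and carry over to arbitrary inputs. Under LDS, neither feature can be kept. The table summarizes Theorems~\ref{thm:lds} and~\ref{thm:class} for common activations.
\begin{center}
\begin{tabular}{ll}
\hline
Activation & Does LDS imply~\eqref{eq:contr}?\\
\hline
$\tanh$, logistic, $\arctan$, softsign & Yes, uniformly over constant inputs\\
hard saturation, ReLU6 & For almost every constant input, but not for all\\
ReLU, leaky ReLU, softplus, ELU & No; a six-neuron network fails for every constant input\\
$s-\tanh s$ & No; a nine-neuron network fails\\
\hline
\end{tabular}
\end{center}

Sections~\ref{sec:review} and~\ref{sec:tools} develop the tools, whose proofs are in the Appendix. The results on networks are proved in Section~\ref{sec:nn}.

\section{Review of activations, metrics and diagonal stability}\label{sec:review}

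\subsection{Classes of activations}

We call a continuous function $\phi:\R\to\R$ \emph{regular} if it has the following two properties.
\begin{enumerate}
\item It is continuously differentiable except at finitely many \emph{corners}, where the one-sided limits of $\phi'$ exist, are finite, and differ.
\item There are reals $a^\pm,b^\pm$ such that $\phi'(s)\to a^\pm$ and $\phi(s)-a^\pm s\to b^\pm$ as $s\to\pm\infty$.
\end{enumerate}
The functions $s\mapsto a^\pm s+b^\pm$ are its \emph{asymptotes}. Regular functions are globally Lipschitz and need not be monotone. All activations in the table are regular. Throughout, $L=\|C\|+\|A\|\max_i\operatorname{Lip}(\phi_i)$ is a Lipschitz constant of both vector fields.

\begin{assumption}[Tails]\label{ass:tails}
Each $\phi_i$ is regular, and one of the following holds:
\begin{itemize}
\item[(T1)] every $\phi_i$ is bounded, so that $a_i^\pm=0$;
\item[(T2)] every $\phi_i$ has the same asymptote at $+\infty$ and $-\infty$.
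\end{itemize}
In both cases we write $a_i=a_i^+=a_i^-$.
\end{assumption}

A \emph{clamped network} is obtained by choosing a set of neurons, possibly empty, and replacing the activation of each by one of its asymptotes. Under (T1), clamping fixes an activation at a saturation level.

\subsection{Contraction metrics}

The next lemma is a standard converse construction; see~\cite{AJP,Giesl}. It connects Definition~\ref{def:contr} with the Riemannian notion of~\cite{LS}.

\begin{lemma}[Contraction metrics]\label{lem:metric}
Let the activations be Lipschitz and continuously differentiable. Suppose the network is contracting with rate $c'$, and let $0<c<c'$. Then there are continuous Riemannian metrics $\mathcal M_u$, with $m_1I_n\preceq\mathcal M_u(x)\preceq m_2I_n$ for constants $m_1,m_2>0$ independent of $x$ and $u$, whose distances satisfy
\[
\operatorname{dist}_u(x(t),\tilde x(t))\le e^{-ct}\operatorname{dist}_u(x(0),\tilde x(0)).
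\]
Conversely, such metrics give~\eqref{eq:contr} with $M=\sqrt{m_2/m_1}$.
\end{lemma}

\subsection{Diagonally stable matrices}

\begin{lemma}[Frozen Jacobians]\label{lem:frozen}
For $d\in\R^n$, the matrices $-C+A[d]$ and $-C+[d]A$ have the same spectrum. For $d\in[0,1]^n$ and $\eta\in\R^n_{>0}$,
\[
\alpha(-C+A[d])\le\max\{-\min_iC_{ii},\ \mu_\eta(-C+A)\}.
\]
\end{lemma}

The following is a special case of~\cite{FT} for~\eqref{eq:H} and of~\cite[Theorem~IV.6]{RBBC} for~\eqref{eq:FR}. We include a short proof for completeness.

\begin{lemma}[Convergence under LDS]\label{lem:conv}
Let Assumption~\ref{ass:tails} hold, with all $\phi_i\in\slope$ and $-C+A\in\LDS$. Then every trajectory of every clamped network converges, for every constant input.
\end{lemma}

\section{From convergence to contraction}\label{sec:tools}

\subsection{A normal form with infinite inputs}

Let Assumption~\ref{ass:tails} hold. Put $(B,H)=(A,I_n)$ for~\eqref{eq:H} and $(B,H)=(I_n,A)$ for~\eqref{eq:FR}, and define
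\[
F=-C+B[a]H,\qquad \psi_i(s)=\phi_i(s)-a_is.
\]
Each $\psi_i$ is bounded. Extend it to $\Rbar$ by $\psi_i(\pm\infty)=b_i^\pm$ and $\psi_i'(\pm\infty)=0$. Suppose that $F$ is Hurwitz, and substitute
\begin{align*}
u&=-Fq, & x&=z+q &&\text{in \eqref{eq:H}},\\
u&=(I_n-AC^{-1}[a])q, & x&=z+C^{-1}[a]q &&\text{in \eqref{eq:FR}}.
\end{align*}
Both maps $q\mapsto u$ are bijections; for the second, $\det(I_n-AC^{-1}[a])=\det(-C^{-1}F)\neq0$. The network becomes
\begin{equation}\label{eq:normal}
\dot z=Fz+B\Psi(Hz+q),
\end{equation}
with pre-activation $Hz+q$. The same substitution in a clamped network gives~\eqref{eq:normal} with $q_i$ replaced by $\pm\infty$ at each clamped neuron. Thus the systems~\eqref{eq:normal} with $q\in\Rbar^n$ are, up to translation, exactly the clamped networks under constant inputs.

\subsection{A uniformity theorem}

Call $Q\subseteq\Rbar^n$ \emph{saturated} if it is closed and if replacing any entries of an element of $Q$ by $\pm\infty$ gives an element of $Q$.

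\begin{theorem}[Convergence implies contraction]\label{thm:key}
Let Assumption~\ref{ass:tails} hold, let $F$ be Hurwitz, let $Q$ be saturated, and let $c>0$. Suppose that, for every $q\in Q$, every trajectory of~\eqref{eq:normal} converges to a point $z^*$ such that
\begin{enumerate}
\item no entry of $Hz^*+q$ is a corner of the corresponding activation, and
\item $\alpha\big(F+B[\Psi'(Hz^*+q)]H\big)<-c$.
\end{enumerate}
Then there is a single constant $M$ such that~\eqref{eq:normal} satisfies~\eqref{eq:contr} for all $q\in Q\cap\R^n$.
\end{theorem}

The difficulty is that a distant initial condition produces an arbitrarily long transient. The proof moves the initial condition into the input, where it becomes an exponential polynomial. Outside a set of times of bounded length, the network then behaves like a clamped network with constant input. In effect, a form of the slow variation assumed in~\cite[Theorem~6]{KES} holds automatically. The final compactness argument follows ideas from slowly varying systems~\cite{Desoer} and from Fenichel's uniformity lemma~\cite{Fenichel}.

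\subsection{Parametric resonance}

Our negative results use the classical instability of Meissner's equation~\cite{Meissner}.

\begin{lemma}[Resonance]\label{lem:res}
Let $\theta_1,\theta_2\ge0$ be distinct. There are $\kappa,\tau>0$ with the following property. Let $d(t)$ be $2\tau$-periodic, equal to $(\theta_1,\theta_2)$ on $[0,\tau)$ and to $(\theta_2,\theta_1)$ on $[\tau,2\tau)$. Then the monodromy matrix of
\begin{equation}\label{eq:res}
\dot e=(-I_2+\kappa S[d(t)])\,e
\end{equation}
has spectral radius greater than $1$. For $(\theta_1,\theta_2)=(1,0)$ one may take $\kappa=4$ and $\tau=3/4$.
\end{lemma}

We will use repeatedly that transition matrices converge on compact intervals when the coefficient matrices are uniformly bounded and converge almost everywhere. This follows from Gr\"onwall's inequality and dominated convergence.

\section{Contracting neural network dynamics}\label{sec:nn}

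\subsection{Exact characterization and optimal rate}

For regular activations without corners, define
\[
\mathcal D=\prod_{i=1}^n\overline{\phi_i'(\R)},\qquad
c^\star=-\max_{d\in\mathcal D}\alpha(-C+A[d]).
\]

\begin{theorem}[Characterization of contractivity]\label{thm:main}
Consider either network, under Assumption~\ref{ass:tails} and with continuously differentiable activations. The following are equivalent.
\begin{enumerate}
\item The network is contracting with some rate.
\item There are $K,\lambda>0$ such that, for every constant input, the network has an equilibrium $x^*$ with $\|x(t)-x^*\|\le Ke^{-\lambda t}\|x(0)-x^*\|$ along all trajectories.
\item $c^\star>0$, and every trajectory of every clamped network converges, for every constant input.
\end{enumerate}
If they hold, the network is contracting with every rate $c\in(0,c^\star)$ and with no rate $c>c^\star$.
\end{theorem}

\begin{proof}
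Regarding (i)$\Rightarrow$(ii), apply~\eqref{eq:contr} to $x(\cdot)$ and $x(\cdot+h)$, divide by $h$, and let $h\to0$. This gives $\|\dot x(t)\|\le Me^{-ct}\|\dot x(0)\|$, so $x(t)$ converges to an equilibrium. Now~\eqref{eq:contr} gives (ii) with $K=M$ and $\lambda=c$.

Regarding (ii)$\Rightarrow$(iii), every $y\in\R^n$ is the pre-activation of an equilibrium for some input:
\begin{equation}\label{eq:uy}
u=Cy-A\Phi(y)\ \text{ for \eqref{eq:H}},\qquad u=y-AC^{-1}\Phi(y)\ \text{ for \eqref{eq:FR}}.
\end{equation}
This equilibrium must be the one in (ii). Differentiating the estimate in (ii) at it, and using Lemma~\ref{lem:frozen}, gives $\alpha(-C+A[\Phi'(y)])\le-\lambda$. By continuity of $\alpha$, we get $c^\star\ge\lambda$. Together with the first paragraph, this excludes every rate $c>c^\star$.

Since $a\in\mathcal D$, the matrix $F$ is Hurwitz and the normal form applies. Given $q\in\Rbar^n$, choose $q^k\in\R^n$ with $q^k\to q$. The equilibria $z_k^*=-F^{-1}B\Psi(Hz_k^*+q^k)$ are bounded, so a subsequence converges to some $z^*$. The trajectories of~\eqref{eq:normal} with inputs $q^k$ and a fixed initial state converge, on compact intervals, to the trajectory with input $q$. Hence the estimate in (ii) passes to the limit, and this trajectory converges to $z^*$.

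Finally, assume (iii) and let $0<c<c^\star$. Again $F$ is Hurwitz. Apply Theorem~\ref{thm:key} with $Q=\Rbar^n$. There are no corners. The matrix in its condition (ii) is $-C+B[d]H$ with $d=a+\Psi'(Hz^*+q)\in\mathcal D$, so its spectral abscissa is at most $-c^\star<-c$. Thus the network is contracting with rate $c$.
\end{proof}

\subsection{Diagonally stable networks}

We normalize the slopes to $[0,1]$. For slopes in $[0,d_2]$, rescaling gives the same results with $-C+d_2A$ in place of $-C+A$.

\begin{theorem}[LDS implies contractivity]\label{thm:lds}
Consider either network under Assumption~\ref{ass:tails}, with all $\phi_i\in\slope$ and $-C+A\in\LDS$. Put
\[
c_0=\min\{\min_iC_{ii},\ -\inf_\eta\mu_\eta(-C+A)\}>0.
\]
\begin{enumerate}
\item If there are no corners, then $c^\star\ge c_0$. The network is contracting with every rate in $(0,c^\star)$ and with no rate above $c^\star$.
\item If corners are allowed, then for almost every $u\in\R^n$ and every $c\in(0,c_0)$, the estimate~\eqref{eq:contr} holds with a constant $M=M(u,c)$.
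\end{enumerate}
\end{theorem}

\begin{proof}
Regarding statement (i), Lemma~\ref{lem:frozen} gives $c^\star\ge c_0$. With Lemma~\ref{lem:conv}, this is condition (iii) of Theorem~\ref{thm:main}.

Regarding statement (ii), consider one of the at most $3^n$ clamped networks. By~\eqref{eq:uy}, with the clamped activations in place of $\Phi$, the input is a Lipschitz function of the equilibrium pre-activation $y$. The vectors $y$ with an entry at a corner form a finite union of hyperplanes, and its Lipschitz image is a null set. So, for almost every $u$, no clamped network has an equilibrium with a neuron at a corner.

Fix such a $u$ and the corresponding $q\in\R^n$; the matrix $F$ is Hurwitz by Lemma~\ref{lem:frozen}. The set $Q=\prod_i\{-\infty,q_i,+\infty\}$ is saturated. By Lemmas~\ref{lem:frozen} and~\ref{lem:conv}, Theorem~\ref{thm:key} applies for every $c\in(0,c_0)$.
\end{proof}

Proposition~\ref{prop:preview} is statement (i) with $C=I_n$ and $\mathcal D=[0,1]^n$. The last inequality in~\eqref{eq:chain} uses $\inf_\eta\mu_\eta(A)\le\alpha(\Mzr{A})$, from~\cite[Lemma~2 and Theorem~10]{DPB}. Wielandt's equality argument shows when the rate of~\cite{DPB} is already optimal.

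\begin{corollary}[Strict improvement of the rate]\label{cor:strict}
Let Assumption~\ref{ass:simple} hold with $n\ge2$. Suppose $\Mzr{A}$ is irreducible and $\beta=\alpha(\Mzr{A})\in(0,1)$. If $A=[\sigma]\Mzr{A}[\sigma]$ for some $\sigma\in\{\pm1\}^n$, then $c^\star=1-\beta$. Otherwise $c^\star>1-\beta$.
\end{corollary}

\begin{proof}
In the first case $\alpha(A)=\beta$, and the claim follows from~\eqref{eq:chain}.

Conversely, suppose $[d]Av=\lambda v$ with $d\in[0,1]^n$, $v\ne0$ and $\operatorname{Re}\lambda\ge\beta$. If $d_i=0$, then $v_i=0$. If $d_i>0$, then
\[
(\beta-A_{ii})|v_i|\le|\lambda/d_i-A_{ii}|\,|v_i|=\Big|\sum_{j\ne i}A_{ij}v_j\Big|\le\sum_{j\ne i}|A_{ij}||v_j|.
\]
Thus $\Mzr{A}|v|\ge\beta|v|$. Pairing with the positive left Perron vector forces equality. Hence $|v|>0$, $\beta>A_{ii}$, and both inequalities above are equalities for all $i$. The first gives $\lambda/d_i=\beta$, so $\lambda$ is real and we may take $v$ real. The second then shows that each nonzero $A_{ij}v_j$ with $j\ne i$ has the sign of $v_i$. Therefore $A=[\sigma]\Mzr{A}[\sigma]$ with $\sigma=\operatorname{sign}(v)$.
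\end{proof}

\subsection{Time-varying inputs}

\begin{theorem}[Inputs of bounded variation]\label{thm:input}
Suppose the hypotheses and the equivalent conditions of Theorem~\ref{thm:main} hold, and let $0<c<c^\star$. There are $M,\gamma>0$ such that, for every input $u(\cdot)$ of locally bounded variation and all trajectories with this input,
\begin{equation}\label{eq:var}
\|x(t)-\tilde x(t)\|\le M\exp\big(-ct+\gamma\Var_{[0,t]}u\big)\|x(0)-\tilde x(0)\|.
\end{equation}
If $u$ has period $P$ and $\gamma\Var_{[0,P]}u<cP$, then all trajectories converge exponentially to a unique $P$-periodic solution.
\end{theorem}

\begin{proof}
Choose $c'\in(c,c^\star)$, with constant $M'$ in~\eqref{eq:contr}. Choose $T$ such that $M'e^{-c'T}\le\frac12e^{-cT}$. Let $Z(t,s)$ be the transition matrix of the variational equation along a trajectory $x$ with input $u(\cdot)$.

Suppose $u$ has variation at most $\delta$ on $[s,s+T]$. Compare $x$ with the trajectory that starts from $x(s)$ and has the constant input $u(s)$. By Gr\"onwall's inequality, their pre-activations differ by at most $K_1\delta$ on this interval, where $K_1$ depends only on $T$ and the network. Each $\phi_i'$ is uniformly continuous, since it has limits at infinity. So there is $\delta>0$, independent of $s$, $u$ and $x$, for which the two transition matrices over $[s,s+T]$ differ by at most $\frac12e^{-cT}$. The one for the constant input has norm at most $M'e^{-c'T}$. Hence $\|Z(s+T,s)\|\le e^{-cT}$.

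Divide $[0,t]$ into intervals of length $T$ and one shorter interval. At most $\delta^{-1}\Var_{[0,t]}u$ of them carry variation above $\delta$. On those, and on the shorter interval, the transition matrix has norm at most $e^{LT}$. Therefore
\[
\|Z(t,0)\|\le\exp\big((L+c)T(1+\delta^{-1}\Var_{[0,t]}u)\big)\,e^{-ct}.
\]
Integrating along the segment from $x(0)$ to $\tilde x(0)$ gives~\eqref{eq:var}. In the periodic case, an iterate of the period map is a strict contraction, and Banach's theorem applies.
\end{proof}

In particular, the network entrains to any periodic input of bounded variation, of any amplitude, once that input is slowed down sufficiently. The variation term in~\eqref{eq:var} cannot be removed.

\begin{example}\label{ex:input}
Let $C=I_2$, $A=4S$ and $\phi_i=\tanh$, so that $c^\star=1$. Take $d(t)$ from Lemma~\ref{lem:res} with $(\theta_1,\theta_2)=(1,0)$. Choose a smooth $2\tau$-periodic $p(t)$ such that $\Phi'(p(t))$ is close to $d(t)$ in $L^1$. Then $\dot e=(-I_2+A[\Phi'(p(t))])e$ is exponentially unstable.

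The periodic input $u=\dot p+p-A\Phi(p)$ makes $p$ a solution of~\eqref{eq:H} with this variational equation. For~\eqref{eq:FR}, let $x$ be the periodic solution of $\dot x=-x+\Phi(p)$ and take $u=p-Ax$. Its variational equation is conjugate to the previous one by $A$. In both models~\eqref{eq:contr} fails for this input.

Contraction in one fixed norm for all constant inputs would carry over to all inputs, so no such norm exists. For Euclidean norms, this obstruction appears in~\cite{KES,GPKB}.
\end{example}

\subsection{Classification of activation functions}

\begin{theorem}[Activations for which LDS suffices]\label{thm:class}
Let $\phi\in\slope$ be regular. The following are equivalent.
\begin{enumerate}
\item For all $n$, $C$ and $A$ with $-C+A\in\LDS$, both networks with $\phi_1=\dots=\phi_n=\phi$ are contracting.
\item $\phi$ has no corner, and it is either bounded or has the same asymptote at $+\infty$ and $-\infty$.
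\end{enumerate}
If (ii) fails, there are $n\le9$, a matrix $A$ with $\inf_\eta\mu_\eta(A)\le0$, and a constant input for which neither network with $C=I_n$ satisfies~\eqref{eq:contr}, even with $c=0$. If $a^+\ne a^-$, one can take $n=6$, and the failure occurs for every constant input.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:lds} gives (ii)$\Rightarrow$(i). If (ii) fails, at least one of three cases occurs.
\begin{itemize}
\item \emph{Case 1:} $\phi$ has a corner $s_0$. Let $\theta_1$ and $\theta_2$ be its right and left derivatives there, and let $m=\theta_1+\theta_2$.
\item \emph{Case 2:} $a^+\ne a^-$. Let $s_0=0$, $\theta_1=a^+$, $\theta_2=a^-$ and $m=\theta_1+\theta_2$.
\item \emph{Case 3:} $\phi$ has no corner, $a^+=a^-=a>0$ and $b^+\ne b^-$. Then $\phi'$ is continuous and nonconstant, and tends to $a>0$. Choose $s_1,s_2$ such that the slopes $\theta_j=\phi'(s_j)$ are positive and distinct. Let $s_0=0$ and $m=2a$.
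\end{itemize}
Take $\kappa$, $\tau$ and $d(t)$ from Lemma~\ref{lem:res}. We build a Hopfield network with $C=I_n$, and trajectories indexed by $h>0$. Limits are taken as $h\to0$ in Case 1 and as $h\to\infty$ in Cases 2 and 3. In every case,
\begin{equation}\label{eq:zoom}
h^{-1}\big(\phi(s_0+hs)-\phi(s_0-hs)\big)\to ms\quad\text{locally uniformly in }s.
\end{equation}

\emph{Step 1: an oscillator.} Let $\omega=\pi/(m\tau)$. Four neurons $x_1,\dots,x_4$ each receive the input $s_0$ and have the skew-symmetric synaptic matrix
\[
\omega\begin{bmatrix}S&-S\\-S&S\end{bmatrix}.
\]
The states $(x_1,\dots,x_4)=s_0\mathbf 1+(v,-v)$, $v\in\R^2$, form an invariant set. On it,
\[
\dot v=-v+\omega S\big(\Phi(s_0\mathbf 1+v)-\Phi(s_0\mathbf 1-v)\big).
\]
Start at $v(0)=(0,h)$. By~\eqref{eq:zoom} and continuous dependence of solutions,
\begin{equation}\label{eq:osc}
v_1(t)/h\to e^{-t}\sin(\pi t/\tau)\quad\text{locally uniformly in }t.
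\end{equation}

\emph{Step 2: two neurons $p=(p_1,p_2)$ with alternating slopes.} In Cases 1 and 2, let $p=(x_1,x_3)=(s_0+v_1,s_0-v_1)$ and $\hat d=d$.

In Case 3, add a neuron with $\dot x_5=-x_5+2\omega(\phi(x_2)-\phi(x_4))$ and $x_5(0)=0$, so that $x_5=2x_1$. The signal $g=2\phi(x_1)-\phi(x_5)$ is bounded uniformly in $h$, because its linear terms cancel. By~\eqref{eq:osc}, it converges almost everywhere to the $2\tau$-periodic function equal to $b^+$ on $(0,\tau)$ and $b^-$ on $(\tau,2\tau)$. Add two more neurons,
\[
\dot p_j=-p_j-K\phi(p_j)+\ell_j(g),\qquad j=1,2,
\]
where $K>0$ and the affine functions $\ell_j$ are defined by
\[
\ell_1(b^+)=\ell_2(b^-)=s_1+K\phi(s_1),\qquad \ell_1(b^-)=\ell_2(b^+)=s_2+K\phi(s_2).
\]
With $g$ replaced by its limit, the interval $I$ between $s_1$ and $s_2$ is invariant for each equation. The period maps therefore have fixed points, which give a $2\tau$-periodic solution $\bar p$ with entries in $I$.

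Since $\phi$ is nondecreasing and $\phi'(s_j)>0$, there is $\nu>0$ such that $|\phi(s)-\phi(s_j)|\ge\nu|s-s_j|$ for $s\in I$ and $j=1,2$. On each half-period, $\bar p$ thus approaches $(s_1,s_2)$ or $(s_2,s_1)$ at exponential rate at least $K\nu$. Hence $\Phi'(\bar p(t))\to d(t)$ almost everywhere as $K\to\infty$. Fix $K$ so large that~\eqref{eq:res}, with $\hat d=\Phi'(\bar p)$ in place of $d$, still has a monodromy matrix of spectral radius above $1$. Start at $p(0)=\bar p(0)$. Then $p\to\bar p$ locally uniformly as $h\to\infty$.

\emph{Step 3: an unstable copy.} Write the equation of $p$ as $\dot p=-p+R\Phi(x)+u_p$, where $x$ collects all neurons introduced so far. Add two neurons $w$ with
\[
\dot w=-w+R\Phi(x)+u_p+\kappa S\big(\Phi(w)-\Phi(p)\big).
\]
Then $w=p$ is a solution. Compare it with the solution from $w(0)=p(0)+\epsilon_he_0$, where $\|e_0\|=1$ and $\epsilon_h=\min\{h^2,1/h\}$. The two network trajectories differ only by $e=w-p$, which satisfies
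\[
\dot e=(-I_2+\kappa S[d^h(t)])\,e.
\]
Here $d^h_j$ is the divided difference of $\phi$ between $p_j$ and $w_j$, or a one-sided derivative where they coincide.

We have $\|e(t)\|\le\epsilon_he^{(1+\kappa)t}$, and both $\epsilon_h$ and $\epsilon_h/h$ tend to zero. Therefore $d^h(t)\to\hat d(t)$ for almost every $t$. This follows from~\eqref{eq:osc} in Cases 1 and 2, and from $p\to\bar p$ in Case 3. Consequently $e(t)/\epsilon_h\to E(t)e_0$, where $E$ is the fundamental matrix of~\eqref{eq:res} with coefficient $\hat d$. Since $\sup_t\|E(t)\|=\infty$, no $M$ satisfies~\eqref{eq:contr} with $c=0$.

\emph{Step 4: diagonal stability.} The network has six neurons in Cases 1 and 2 and nine in Case 3. Its matrix $A$ is block lower triangular, and each diagonal block is skew-symmetric or equals $-KI_2$. Give the $j$-th block the weight $\eta=\varepsilon^{2j}$ and let $\varepsilon\to0$. This shows $\inf_\eta\mu_\eta(A)\le0$, so $-I_n+A\in\LDS$.

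\emph{Step 5: the firing-rate network.} The range of $A$ is $\{(v,-v)\}\times\R^2$ in Cases 1 and 2, and $\{(v,-v,2v_1)\}\times\R^4$ in Case 3. So all initial states used above lie in $u+\operatorname{range}A$. If $r$ solves~\eqref{eq:FR} with $C=I_n$, then $Ar+u$ solves~\eqref{eq:H}; see~\cite{MF}. Take $r(0)=A^\dagger(x(0)-u)$, where $A^\dagger$ is the pseudoinverse. A bound~\eqref{eq:contr} for~\eqref{eq:FR} would then give one for our Hopfield trajectories, with constant $M\|A\|\|A^\dagger\|$. This contradicts Step 3.

Finally, in Case 2 the constructed input is zero and $A$ depends only on $a^\pm$. Suppose either network satisfied~\eqref{eq:contr} with $c=0$ for some constant input. Divide the state by $h$ and let $h\to\infty$. The same bound would hold for the network with zero input and activation $\phi_\infty(s)=a^+\max\{s,0\}+a^-\min\{s,0\}$. Steps 1--5 applied to $\phi_\infty$ exclude this.
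\end{proof}

For ReLU the construction is explicit: $\kappa=4$, $\tau=3/4$, $\omega=4\pi/3$ and $u=0$. The limit~\eqref{eq:osc} is then an identity. The trajectory converges to the origin, while the linearization along it grows by the factor $e^{-3/2}(7+3\sqrt5)/2\approx1.53$ per period.

\section{Discussion}

For smooth sigmoid networks with constant inputs, contractivity is equivalent to uniform global exponential stability, and the frozen Jacobians determine the optimal rate. Diagonal stability is therefore sufficient. It is not sufficient for rectifier activations or for arbitrary inputs, so stronger conditions such as those of~\cite{DPB,GPKB} remain necessary in those settings.

Three limitations remain. First, the constants $M$ and $\gamma$ come from a compactness argument and are not explicit. Second, condition (iii) of Theorem~\ref{thm:main} is exact but is not a finite test; LDS and the bound $c_0$ are its computable sufficient form. Third, Theorem~\ref{thm:class} does not cover activations without asymptotes, such as $\operatorname{arsinh}$.

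\appendices
\section{Proofs of technical results}

\subsection{Proof of Lemma~\ref{lem:metric}}

Let $Z(t,x)$ be the derivative of the time-$t$ flow at $x$. Then $e^{-Lt}\|v\|\le\|Z(t,x)v\|\le Me^{-c't}\|v\|$. The integral
\[
\mathcal M_u(x)=\int_0^\infty e^{2ct}Z(t,x)^\top Z(t,x)\,dt
\]
converges uniformly. It satisfies the stated bounds with $m_1=1/(2L)$ and $m_2=M^2/(2(c'-c))$. The chain rule gives $Z(t,x)^\top\mathcal M_u(x(t))Z(t,x)\preceq e^{-2ct}\mathcal M_u(x)$, so the flow shortens every curve by at least the factor $e^{-ct}$. The converse follows by comparing $\operatorname{dist}_u$ with the Euclidean distance. \qed

\subsection{Proof of Lemma~\ref{lem:frozen}}

If $[d]$ is invertible, it conjugates one matrix to the other. The general case follows by continuity.

Let $\mu=\mu_\eta(-C+A)$, so that $w^\top[\eta]Aw\le w^\top[\eta](C+\mu I_n)w$ for all $w$. For $d\in(0,1]^n$ and $w=[d]z$,
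\[
z^\top[\eta][d](-C+A[d])z\le\sum_i\eta_id_iz_i^2\big(-(1-d_i)C_{ii}+d_i\mu\big).
\]
Each bracket is at most $\max\{-\min_jC_{jj},\mu\}$, and $[\eta][d]\succ0$. This proves the bound for positive $d$. Continuity of $\alpha$ extends it to $[0,1]^n$. \qed

\subsection{Proof of Lemma~\ref{lem:conv}}

Let $\phi_i$ now denote the clamped activations, which still belong to $\slope$. Fix $\eta$ with $\mu_\eta(-C+A)<0$. The vector field is the sum of a bounded continuous map and a linear map with matrix $-C+A[a]$ or $-C+[a]A$. These matrices are Hurwitz by Lemma~\ref{lem:frozen}. So trajectories are bounded, and Brouwer's theorem gives an equilibrium $x^*$. It is unique, because the difference of two equilibria is annihilated by $-C+A[d]$ or $-C+[d]A$ for some $d\in[0,1]^n$.

For~\eqref{eq:H}, let $r=\Phi(x)-\Phi(x^*)$ and
\[
V=\sum_i\eta_i\int_{x_i^*}^{x_i}\big(\phi_i(s)-\phi_i(x_i^*)\big)\,ds\ge0.
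\]
Since $r_i(x_i-x_i^*)\ge r_i^2$, we have $\dot V\le r^\top[\eta](-C+A)r$. Thus $r\in L^2$. As $\dot x=-C(x-x^*)+Ar$, it follows that $x(t)\to x^*$.

For~\eqref{eq:FR}, we use an estimate of Zames--Falb type~\cite{ZF}. Fix a neuron, drop its index, and let $\lambda$ be its dissipation rate, so that $\dot x=\phi(y)-\lambda x$. Put $\chi(s)=s-\phi(s)$ and $\Gamma(s)=\int_0^s\chi\,d\phi$. Both $\chi$ and $\phi$ are nondecreasing, so
\[
(\phi(s)-\phi(s'))\chi(s)\ge\Gamma(s)-\Gamma(s')\quad\text{for all }s,s'.
\]
Variation of constants gives
\[
\dot x(t)=\int_0^t\lambda e^{-\lambda(t-s)}\big(\phi(y(t))-\phi(y(s))\big)\,ds+O(e^{-\lambda t}).
\]
Let $\bar\Gamma(t)=\int_0^t\lambda e^{-\lambda(t-s)}\Gamma(y(s))\,ds$, which is bounded. Then
\[
\dot x\,\chi(y)\ge\Gamma(y)-\bar\Gamma-O(e^{-\lambda t})=\lambda^{-1}\dot{\bar\Gamma}-O(e^{-\lambda t}).
\]
So $\int_0^T\dot x\,\chi(y)\,dt$ is bounded below uniformly in $T$. Direct differentiation shows that
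\[
\dot x\dot y-\lambda\dot x^2=\lambda\dot x\,\chi(y)+\frac{d}{dt}\Big(\int_0^y\phi(s)\,ds-\lambda xy+\tfrac12\lambda^2x^2\Big),
\]
and the last bracket is bounded.

Now restore the indices, multiply by $\eta_i$, sum, and use $\dot y=A\dot x$. We find that $\int_0^T\dot x^\top[\eta](-C+A)\dot x\,dt$ is bounded below. Hence $\dot x\in L^2$. Since $\dot x$ is uniformly continuous, $\dot x\to0$. Every limit point of $x(t)$ is then an equilibrium, so $x(t)\to x^*$. \qed

\subsection{Proof of Theorem~\ref{thm:key}}

If both (T1) and (T2) hold, follow the argument for (T1).

\emph{Step 1: moving the initial condition into the input.}
Let $z$ solve~\eqref{eq:normal} with $q\in Q\cap\R^n$. Put $g(t)=He^{Ft}z(0)$ and $\zeta(t)=z(t)-e^{Ft}z(0)$. Then
\begin{equation}\label{eq:zeta}
\dot\zeta=F\zeta+B\Psi\big(H\zeta+q+g(t)\big),\qquad\zeta(0)=0.
\end{equation}
Since $F$ is Hurwitz and $\Psi$ is bounded, $\|\zeta(t)\|\le\rho$ for a constant $\rho$ independent of $t$, $q$ and $z(0)$.

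Let $\mathcal E$ be the solution space of the scalar linear differential equation whose characteristic polynomial is that of $F$. This space is $n$-dimensional and invariant under time shifts. By the Cayley--Hamilton theorem, each $g_i$ belongs to $\mathcal E$. For $f\in\mathcal E$, let $|f|_s=\|(f(s),\dots,f^{(n-1)}(s))\|$. The companion matrix is Hurwitz, so there are $K_0\ge1$ and $\lambda_0>0$ with
\begin{equation}\label{eq:jet}
|f|_t\le K_0e^{-\lambda_0(t-s)}|f|_s,\qquad t\ge s,\quad f\in\mathcal E.
\end{equation}

\emph{Step 2: few times are bad.}
Let $k\ge1$ be an integer. Call $s\ge0$ \emph{$k$-good for $z$} if each index $i$ satisfies one of the following:
\begin{itemize}
\item[(a)] $|g_i|_s\le1/k$;
\item[(b)] $|g_i|_s\ge k$ and, under (T1), $q_i+g_i$ has no zero in $[s,s+k]$.
\end{itemize}
By~\eqref{eq:jet}, the set of $s$ with $1/k<|g_i|_s<k$ has diameter at most $\lambda_0^{-1}\log(K_0k^2)$.

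Under (T1) we have $F=-C$. If $g_i\not\equiv0$, then $q_i+g_i$ is a nonzero combination of at most $n+1$ real exponentials. By Rolle's theorem, it has at most $n$ zeros.

So the times that are not $k$-good are covered by $n(n+1)$ intervals, with lengths bounded independently of $q$ and $z(0)$. In particular, there is $N_k$, independent of $q$ and $z(0)$, such that any set of these times with mutual distances at least $1$ has at most $N_k$ elements.

\emph{Step 3: contraction from good times.}
We claim that some $k$ has the following property. Let $z,\tilde z$ be trajectories with the same $q\in Q\cap\R^n$, and let $e=z-\tilde z$. If $s$ is $k$-good for $z$ and $\|e(s)\|\le1/k$, then
\begin{equation}\label{eq:step}
\|e(s+T)\|\le e^{-cT}\|e(s)\|\quad\text{for some }T\in[1,k].
\end{equation}

Suppose not. For each $k$, take a counterexample and shift its good time to $0$. Denote the shifted objects by $q^k$, $g^k$, $\zeta^k$ and $e^k$, and put $p^k=q^k+g^k$. Pass to a subsequence along which $\zeta^k(0)$ converges, $q^k\to q^\infty\in Q$, and each index satisfies the same alternative for all $k$. We define $\bar q\in Q$ as follows.

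If $i$ satisfies (a), then $g_i^k\to0$ uniformly on $[0,\infty)$ by~\eqref{eq:jet}. Hence $p_i^k(t)\to q_i^\infty$ in $\Rbar$. Put $\bar q_i=q_i^\infty$.

If $i$ satisfies (b), then $p_i^k$ tends to infinity in the finite-dimensional function space $\R\oplus\mathcal E$. The sum is direct because $F$ is Hurwitz. After normalization and passage to a subsequence, these functions converge to a nonzero real-analytic function, whose zeros are isolated. Hence $|p_i^k(t)|\to\infty$ for almost every $t$.
\begin{itemize}
\item Under (T1), $p_i^k$ has constant sign on $[0,k]$. We may assume that this sign is the same for all $k$, and we put $\bar q_i=\pm\infty$ accordingly.
\item Under (T2), $\psi_i$ and $\psi_i'$ have the same limits at both ends. We put $\bar q_i=+\infty$.
\end{itemize}

Since $Q$ is saturated, $\bar q\in Q$. For almost every $t$, we have $\Psi(\cdot+p^k(t))\to\Psi(\cdot+\bar q)$ pointwise. Apply Gr\"onwall's inequality and dominated convergence to~\eqref{eq:zeta}. It follows that $\zeta^k$ converges, uniformly on compact intervals, to a solution $\bar z$ of~\eqref{eq:normal} with input $\bar q$.

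By hypothesis, $\bar z(t)$ converges to a point satisfying (i) and (ii). So there is $t_0$ such that no entry of $H\bar z(t)+\bar q$ is a corner for $t\ge t_0$. Moreover,
\[
J(t)=F+B[\Psi'(H\bar z(t)+\bar q)]H
\]
converges to a matrix with spectral abscissa below $-c$. The transition matrix $Z$ of $\dot e=J(t)e$ therefore satisfies $e^{ct}\|Z(t,t_0)\|\to0$. Fix $T\ge\max\{1,t_0\}$ such that
\begin{equation}\label{eq:T}
e^{Lt_0}\|Z(T,t_0)\|<e^{-cT}.
\end{equation}

The difference $e^k$ solves $\dot e^k=J_k(t)e^k$ with $J_k=F+B[\delta^k]H$ and $\|J_k\|\le L$. Here $\delta_i^k$ is the divided difference of $\psi_i$ between the two pre-activations, or its right derivative where they coincide. These pre-activations are $H\zeta^k+p^k$ and $H\zeta^k+p^k-He^k$, and $\|e^k(t)\|\le e^{Lt}/k$. Hence $J_k(t)\to J(t)$ for almost every $t\in[t_0,T]$, and the transition matrices over $[t_0,T]$ converge.

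By~\eqref{eq:T}, we obtain $\|e^k(T)\|\le e^{-cT}\|e^k(0)\|$ for all large $k$. For $k\ge T$ this contradicts the choice of the counterexample, which proves the claim.

\emph{Step 4: concatenation.}
Fix $k$ as in the claim and fix $t>0$. Suppose first that $\|e(0)\|\le e^{-Lt}/k$, so that $\|e(s)\|\le1/k$ on $[0,t]$. Starting at time $0$, advance as follows. From a $k$-good time, advance by the $T$ in~\eqref{eq:step}. From any other time, advance by $1$. Stop upon reaching $t$, truncating the last step if necessary.

All complete steps have length at least $1$. So at most $N_k$ of them start at times that are not $k$-good, and each of those expands $e$ by at most $e^L$. The last step has length at most $k$. Therefore
\[
\|e(t)\|\le Me^{-ct}\|e(0)\|,\qquad M=e^{(L+c)(N_k+k)}.
\]
For arbitrary initial states, divide the segment joining them into pieces of length at most $e^{-Lt}/k$ and add the resulting estimates. The constant $M$ is independent of $t$, $q$ and the initial states. \qed

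\subsection{Proof of Lemma~\ref{lem:res}}

Let $X_1=S[(\theta_1,\theta_2)]$ and $X_2=S[(\theta_2,\theta_1)]$. Then $X_j^2=-\theta_1\theta_2I_2$ and $X_2X_1=-[(\theta_1^2,\theta_2^2)]$.

If $\theta_1\theta_2>0$, put $\sigma=\pi/(2\sqrt{\theta_1\theta_2})$. Then $e^{\sigma X_j}=X_j/\sqrt{\theta_1\theta_2}$. So $W=e^{\sigma X_2}e^{\sigma X_1}$ has eigenvalues $-\theta_1/\theta_2$ and $-\theta_2/\theta_1$.

If $\theta_1\theta_2=0$, put $\sigma=3/(\theta_1+\theta_2)$. Then $e^{\sigma X_j}=I_2+\sigma X_j$. So $W$ has trace $-7$, determinant $1$, and spectral radius $(7+3\sqrt5)/2$.

In both cases $W$ has spectral radius above $1$. With $\tau=\sigma/\kappa$, the monodromy matrix of~\eqref{eq:res} is $e^{-2\sigma/\kappa}W$. Its spectral radius exceeds $1$ for all large $\kappa$. For $(\theta_1,\theta_2)=(1,0)$ and $\kappa=4$, it equals $e^{-3/2}(7+3\sqrt5)/2>1$. \qed

\end{document}
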